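\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ND}{\mathrm{ND}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Koszul cycles and condition $\mathrm{ND}(\ell)$]{On Koszul cycles of projective schemes and the Betti number bounds under condition $\mathrm{ND}(\ell)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\PP^{n+e}$ be a closed subscheme of codimension $e$ whose general finite linear section lies on no hypersurface of degree $\ell$. Ahn, Han and Kwak bounded the $\ell$-th row of the Betti table of $X$ and determined the extremal cases by means of generic initial ideals. Ha, Kwon, Lee and Park later gave a proof through Boij--S\"oderberg theory.

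We give a short proof which needs neither theory and no induction on hyperplane sections. First, by inspecting one coefficient of a Koszul cycle, we embed the linear syzygies of $X$ into those of $(x_1,\ldots,x_e)^{\ell+1}$. Next, we show that a single equality in the bounds makes the coordinate ring free over a Noether normalization, with an explicit basis. The syzygetic rigidity theorem follows from the same description. The proofs work for arbitrary closed subschemes in every characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic problem in the theory of syzygies, going back to Green \cite{G}, is to decide how large the first linear strand of a projective scheme can be when the codimension is fixed.

Let $X\subset\PP^{n+e}$ be a closed subscheme of dimension $n\ge0$ and codimension $e\ge1$ over an algebraically closed field $\kk$ of any characteristic. Write $R$ for the coordinate ring of $\PP^{n+e}$, $I\subset R$ for the saturated ideal of $X$, and
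\[
A=R/I,\qquad \beta_{i,j}(X)=\beta_{i,j}(A)=\dim_\kk\Tor^R_i(A,\kk)_{i+j}.
\]
Two hypotheses will appear. \emph{Condition $\ND(\ell)$} of \cite{AHK} asks that $H^0(\mathcal I_{X\cap\Lambda/\Lambda}(\ell))=0$ for a general linear space $\Lambda$ of each dimension at least $e$; we use it only in dimension $e$. \emph{Property $\N_{d,p}$} of \cite{EGHP} asks that $\beta_{i,j}(X)=0$ whenever $i\le p$ and $j\ge d$. We call $X$ \emph{ACM} if $A$ is Cohen--Macaulay, and we call its resolution \emph{$d$-linear} if $\beta_{i,j}(X)=0$ for all $i\ge1$ and $j\ne d-1$.

A nondegenerate integral variety satisfies $\ND(1)$, and its quadratic strand obeys the following bounds, which are attained by the varieties of minimal degree.
\begin{itemize}
\item (Castelnuovo, 1889) $\beta_{1,1}(X)\le\binom{e+1}{2}$.
\item (Han--Kwak \cite{HK}, 2015) $\beta_{i,1}(X)\le i\binom{e+1}{i+1}$ for every $i\ge1$.
\end{itemize}
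Ahn, Han and Kwak extended these bounds to equations of higher degree. Our purpose is to give an elementary proof of their main theorem. Put
\[
b(i,\ell)=\binom{i+\ell-1}{\ell}\binom{e+\ell}{i+\ell}.
\]

\begin{thm}[{\cite[Theorem 1.1]{AHK}, \cite[Theorem 1.1]{HKLP}}]\label{main}
Suppose that the closed subscheme $X\subset\PP^{n+e}$ of codimension $e$ satisfies $\ND(\ell)$, where $\ell\ge1$.
\begin{itemize}
\item[(a)] For every $i\ge1$ one has $\beta_{i,\ell}(X)\le b(i,\ell)$.
\item[(b)] These three conditions are equivalent:
\begin{itemize}
\item[(i)] equality holds in {\rm(a)} for every $i\ge1$;
\item[(ii)] equality holds in {\rm(a)} for some $i$ with $1\le i\le e$;
\item[(iii)] $X$ is ACM and its resolution is $(\ell+1)$-linear.
\end{itemize}
When they hold, $\deg X=\binom{e+\ell}{\ell}$.
\end{itemize}
\end{thm}

The proof in \cite{AHK} is in characteristic zero, and uses generic initial ideals, the Eliahou--Kervaire resolution and the cancellation principle. The simplest earlier proof that we know is that of Ha, Kwon, Lee and Park \cite{HKLP}, who also removed the assumption on the characteristic. They cut $X$ down to points, apply the Boij--S\"oderberg decomposition theorem \cite{ES,BS}, and in the case of equality lift the ACM property through the successive hyperplane sections.

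We restrict just once, to an $(e-1)$-plane $\{y_0=\cdots=y_n=0\}$ disjoint from $X$, with coordinates $x_1,\ldots,x_e$. Condition $\ND(\ell)$ makes the monomials of degree at most $\ell$ in the $x$'s linearly independent over $\kk[y]$ in $A$ (Lemma \ref{indep}). It follows that setting $y=0$ kills no linear syzygy (Proposition \ref{inject}), which gives (a). If equality holds once, the same monomials also generate $A$. Then $A$ is free over $\kk[y]$, which gives (b).

Property $\N_{\ell+1,e}$ is another reason for these monomials to generate $A$. So we also obtain the second main result of \cite{AHK}, which was proved there for algebraic sets in characteristic zero, and in \cite{HKLP} in general.

\begin{thm}[Syzygetic rigidity]\label{rigid}
Let $d\ge2$. A closed subscheme $X\subset\PP^{n+e}$ of codimension $e$ which satisfies both $\ND(d-1)$ and $\N_{d,e}$ is ACM and has a $d$-linear resolution.
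\end{thm}

Several ingredients have precedents. The comparison with $(x_1,\ldots,x_e)^{\ell+1}$ comes from \cite{AHK}, where this ideal is shown to contain the generic initial ideal; Lemma \ref{indep} takes the place of that containment. Proposition \ref{inject} is a direct, one-step version of the Lefschetz-type injections for Koszul cohomology, for which see \cite{G}, \cite[Remark 3.1]{NP}, \cite[Theorem 2.20]{AN} and \cite[Lemma 3.2]{HKLP}. Cuong and Kwak \cite{CK} recognized ACM schemes with linear resolution by their generators over a Noether normalization, and Lemma \ref{top} is essentially in \cite{AK,CK}. None of these results is assumed below. We use only Nakayama's lemma and the basic properties of Koszul complexes and regular sequences \cite[\S\S1.1, 1.5, 1.6, 2.1]{BH}.

Theorem \ref{main} is proved in Section \ref{secND} and Theorem \ref{rigid} in Section \ref{secN}. Section \ref{secC} compares the proofs and examines where the hypothesis is used.

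\section{Condition $\ND(\ell)$ and Koszul Cycles}\label{secND}

\subsection{Condition $\ND(\ell)$: independence of monomials}\label{coords}

Assume that $X$ satisfies $\ND(\ell)$. The Grassmannian of $e$-planes has a dense open subset $\mathcal U$ such that, for $\Lambda\in\mathcal U$, the scheme $X\cap\Lambda$ is finite and lies on no hypersurface of degree $\ell$ in $\Lambda$. In one such $\Lambda$, take a hyperplane $P$ which misses $X$. Choose coordinates so that
\[
R=\kk[x_1,\ldots,x_e,y_0,\ldots,y_n],\qquad P=\{y_0=\cdots=y_n=0\}.
\]
A bar denotes the result of setting $y=0$. Thus $\bar f=f(x,0)$, the ideal $\bar I$ is the image of $I$ in $\bar R=\kk[x]$, and $\bar A=A/(y)A=\bar R/\bar I$. The ring $\bar A$ has finite length because $P\cap X=\emptyset$. Let $\mm=(x_1,\ldots,x_e)\subset\bar R$.

\begin{lemma}\label{indep}
No nonzero element of $I$ has total degree at most $\ell$ in the variables $x$. That is, the monomials $x^\alpha$ with $|\alpha|\le\ell$ are linearly independent over $\kk[y]$ in $A$.
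\end{lemma}

\begin{proof}
The $e$-planes containing $P$ are $\Lambda_c=\{(x:tc)\}$, where $0\ne c\in\kk^{n+1}$. By the choice of $P$, the open set of those $c$ for which $\Lambda_c\in\mathcal U$ is nonempty. Fix such a $c$. Since $P$ misses $X$, the scheme $X\cap\Lambda_c$ lies in the chart $t=1$. If $f\in I$ has degree at most $\ell$ in $x$, then $f(x,c)$ vanishes on this scheme, and hence so does the form $t^\ell f(x/t,c)$ of degree $\ell$. This form must be zero. So $f(x,c)=0$ for a dense set of $c$, and $f=0$.
\end{proof}

A form $f$ of degree $\ell+1$ with $\bar f=0$ has degree at most $\ell$ in $x$. The lemma therefore gives
\begin{equation}\label{forms}
I_{\le\ell}=0,\qquad\text{and}\qquad \bar f\neq0\ \text{ for every nonzero } f\in I_{\ell+1}.
\end{equation}
In particular $\bar I\subset\mm^{\ell+1}$.

\subsection{The upper bounds and the extremal cases}

We recall how the Koszul complex computes the first strand. Let $Q$ be $R$ or $\bar R$, and let $J\subset Q$ be a homogeneous ideal with $J_{\le\ell}=0$. A Koszul $p$-chain is a sum $\sum f_T\eps_T$ over the sets $T$ of $p$ variables of $Q$, where $\eps_T$ has degree $p$ and
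\[
\partial(f\eps_T)=\sum_{v\in T}\pm\, vf\,\eps_{T\setminus\{v\}}.
\]
Let $Z_p(J)$ be the space of $p$-cycles with all coefficients in $J_{\ell+1}$. As $J_\ell=0$, there are no boundaries to divide by, and $Z_p(J)=\Tor^Q_p(J,\kk)_{p+\ell+1}$. Hence, for $i\ge1$,
\begin{equation}\label{strand}
\beta_{i,\ell}(Q/J)=\dim Z_{i-1}(J),\qquad \beta_{i,j}(Q/J)=0\quad\text{for } j<\ell.
\end{equation}

The model case is $\bar R/\mm^{\ell+1}$. This ring is zero in degrees above $\ell$, so its Koszul complex gives $\beta_{i,j}=0$ for $j>\ell$ as well, and its resolution is $(\ell+1)$-linear. Its Betti numbers are classical:
\begin{equation}\label{model}
\dim Z_{i-1}(\mm^{\ell+1})=b(i,\ell)\qquad(i\ge1).
\end{equation}
Indeed, the Koszul complex of $\bar R$ is exact in positive degrees. So the left side is the rank $r(i,\ell)$ of $\partial$ on the $i$-chains with coefficients in $\bar R_\ell$, and these ranks are determined by $r(i,0)=\binom ei$ and $r(i,\ell)+r(i+1,\ell-1)=\binom ei\binom{e+\ell-1}{\ell}$. The numbers $b$ obey the same rules, since $b(i,\ell)$ and $b(i+1,\ell-1)$ equal the last product multiplied by $\frac{i(e+\ell)}{e(i+\ell)}$ and $\frac{\ell(e-i)}{e(i+\ell)}$ respectively.

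Now restrict chains from $R$ to $\bar R$ by the rule
\[
\rho\Big(\sum_T f_T\eps_T\Big)=\sum_{T\subset\{x_1,\ldots,x_e\}}\bar f_T\,\eps_T .
\]
This commutes with $\partial$, because if $T$ contains a $y$-variable, then each term of $\partial(f\eps_T)$ has a $y$-variable either in its index set or as a factor. Thus $\rho$ maps $Z_p(I)$ to $Z_p(\bar I)\subset Z_p(\mm^{\ell+1})$.

\begin{proposition}\label{inject}
The map $\rho:Z_p(I)\to Z_p(\mm^{\ell+1})$ is injective for every $p\ge0$.
\end{proposition}

\begin{proof}
Let $z=\sum f_T\eps_T\in Z_p(I)$ be nonzero. Among the sets $T$ with $f_T\ne0$, choose one containing the fewest $y$-variables. By \eqref{forms} we have $\bar f_T\ne0$, so it suffices to show that $T$ contains no $y$-variable.

Suppose that $y_k\in T$, and put $U=T\setminus\{y_k\}$. By minimality, $f_{U\cup\{x_j\}}=0$ for all $x_j\notin U$. The coefficient of $\eps_U$ in the equation $\partial z=0$ therefore reads
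\[
\sum_{y_j\notin U}\pm\, y_j\,f_{U\cup\{y_j\}}=0 .
\]
View the left side as a polynomial in $y$ over $\kk[x]$. The coefficient of the monomial $y_k$ is $\pm\bar f_T\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (a)]
By \eqref{strand}, Proposition \ref{inject} and \eqref{model},
\[
\beta_{i,\ell}(X)=\dim Z_{i-1}(I)\le\dim Z_{i-1}(\mm^{\ell+1})=b(i,\ell).\qedhere
\]
\end{proof}

For part (b), recall that $y$ is a system of parameters of $A$, so $A$ is Cohen--Macaulay exactly when $y$ is an $A$-regular sequence. In that case $A$ over $R$ and $\bar A$ over $\bar R$ have the same graded Betti numbers.

\begin{proof}[Proof of Theorem \ref{main} (b)]
Clearly (i) implies (ii). We link all three conditions to
\begin{equation}\label{star}
\bar I=\mm^{\ell+1}.\tag{$*$}
\end{equation}

(ii) $\Rightarrow$ \eqref{star}: Equality for the index $i$ makes $\rho:Z_{i-1}(I)\to Z_{i-1}(\mm^{\ell+1})$ surjective, so every cycle in the target has its coefficients in $\bar I$. Write any monomial of degree $\ell+1$ in $\bar R$ as $x_jm$. As $1\le i\le e$, there is a set $T$ of $i$ of the $x$-variables which contains $x_j$. Then $\pm x_jm$ is a coefficient of the cycle $\partial(m\eps_T)$, so $x_jm\in\bar I$.

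\eqref{star} $\Rightarrow$ (i), (iii): The monomials $x^\alpha$ with $|\alpha|\le\ell$ span $\bar A$, so they generate $A$ over $\kk[y]$ by the graded Nakayama lemma. By Lemma \ref{indep} they form a basis. Thus $A$ is free of rank $\binom{e+\ell}{\ell}$ over $\kk[y]$. Hence $y$ is $A$-regular and $X$ is ACM of degree $\binom{e+\ell}{\ell}$. Its Betti numbers are those of the model $\bar A=\bar R/\mm^{\ell+1}$, which gives (i) and (iii).

(iii) $\Rightarrow$ \eqref{star}: Let $s$ be the largest degree with $\bar A_s\ne0$. For $0\neq a\in\bar A_s$, the chain $a\eps_{\{x_1,\ldots,x_e\}}$ is a nonzero cycle in the last term of the Koszul complex of $\bar A$. So $\beta_{e,s}(X)=\beta_{e,s}(\bar A)\ne0$, and linearity forces $s=\ell$. Thus $\mm^{\ell+1}\subset\bar I$.
\end{proof}

\begin{remark}
A fourth equivalent condition is listed in \cite{HKLP}: $X$ is ACM of degree $\binom{e+\ell}{\ell}$. We have just deduced it from \eqref{star}. Conversely, it gives $\dim_\kk\bar R/\bar I=\deg X=\dim_\kk\bar R/\mm^{\ell+1}$, so the inclusion $\bar I\subset\mm^{\ell+1}$ is an equality.
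\end{remark}

\section{Property $\N_{d,e}$ and Rigidity}\label{secN}

Keep the coordinates of \S\ref{coords}. The last step of the preceding proof has a version which does not assume that $X$ is ACM. It is the mapping cone argument of \cite[Proposition 2.3]{AK} and \cite[Corollaries 2.7 and 2.8]{CK}, and we include it for completeness.

\begin{lemma}\label{top}
If $\bar A_d\ne0$, then $\beta_{e,j}(X)\ne0$ for some $j\ge d$.
\end{lemma}

\begin{proof}
For $0\le k\le e$, consider the Koszul homology $M_k=H_k(y_0,\ldots,y_n,x_1,\ldots,x_k;A)$. It is a finitely generated $\bar A$-module, so it has finite length. We have $M_0=\bar A$ and $M_e=\Tor_e^R(A,\kk)$. For $k<e$, adjoining $x_{k+1}$ gives exact sequences
\[
(M_{k+1})_{s+1}\longrightarrow (M_k)_s\xrightarrow{\ \pm x_{k+1}\ }(M_k)_{s+1}.
\]
If $M_k\ne0$ and $s$ is its top degree, then the last term vanishes, so $(M_{k+1})_{s+1}\ne0$. Starting from $M_0$, we find that $M_e$ is nonzero in some degree at least $d+e$.
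\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Take $\ell=d-1$. Property $\N_{d,e}$ and Lemma \ref{top} give $\bar A_{\ell+1}=0$. Since $\bar I\subset\mm^{\ell+1}$, this is \eqref{star}, which implies condition (iii) of Theorem \ref{main}.
\end{proof}

\section{Comments and a Further Question}\label{secC}

\noindent\textsf{I. Comparison with the earlier proofs.}
Both earlier proofs reach the numbers $b(i,\ell)$ through a general structure theorem. In \cite{AHK} it is the resolution of Borel-fixed ideals, and in \cite{HKLP} it is the decomposition of Betti tables into pure tables. Here the bound comes from an inclusion of vector spaces.

Having an inclusion also shortens the case of equality. In \cite[Lemma 3.3]{HKLP}, equality is carried from the $i$-th syzygies down to the equations one step at a time, using the dual of the resolution of an ACM hyperplane section, and this is repeated in each dimension. Here the boundary $\partial(m\eps_T)$ leads from the $i$-th syzygies directly to the equations. Lemma \ref{indep} then gives freeness for $A$ itself, so there is nothing to lift.

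\medskip

\noindent\textsf{II. Where condition $\ND(\ell)$ is used.}
The hypothesis enters only through Lemma \ref{indep}. The bounds in (a), and the implication from (ii) to \eqref{star}, need only its consequence \eqref{forms}, which concerns forms of degree at most $\ell+1$. The full lemma is used once, to pass from \eqref{star} to the ACM property. There it cannot be replaced by \eqref{forms}.

\begin{example}[Ulrich's double line; see {\cite[\S3]{CK}}]
Let $X\subset\PP^3$ be defined by the saturated ideal
\[
I=(x_1,x_2)^2+(x_1y_0^2+x_2y_1^2).
\]
With $e=2$ and $\ell=1$, both \eqref{forms} and \eqref{star} hold, and the quadratic strand has the extremal values $\beta_{1,1}=3$ and $\beta_{2,1}=2$. But the last generator is a relation between $x_1$ and $x_2$ over $\kk[y]$. The degree of $X$ is $2$, whereas $\dim_\kk\bar A=3$, so $X$ is not ACM.
\end{example}

\noindent\textsf{III. Below the extremal case.}
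Proposition \ref{inject} gives the finer inequality $\beta_{i,\ell}(X)\le\dim Z_{i-1}(\bar I)$. Its right side depends only on the subspace $\bar I_{\ell+1}\subset\bar R_{\ell+1}$, which is proper unless $X$ is extremal. For integral varieties and $\ell=1$, the next-to-extremal Betti numbers are those of del Pezzo varieties \cite{HK}. To use the finer inequality for the same problem in higher degree, one would like to answer the following.

\begin{question}
For $\ell\ge2$, which proper subspaces of $\bar R_{\ell+1}$ occur as $\bar I_{\ell+1}$ for an integral variety of positive dimension satisfying $\ND(\ell)$?
\end{question}

\end{document}
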